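\documentclass[aps,preprintnumbers,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\vev}[1]{\left\langle {#1} \right\rangle}
\def\tr{\mathop{\rm tr}}
\def\L{\Lambda}
\def\me{\mu_{\rm eff}}

\begin{document}

\title{Unscreened Gaugino Mass in the Ground State of Semi-Direct Gauge Mediation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quartic messenger coupling removes gaugino screening in semi-direct gauge mediation, but it tends to restore supersymmetry. We derive the exact holomorphic threshold for any flavor-invariant superpotential of the messenger mesons, including the range $N_f>N_c+1$. Taking the 3-2 model as the hidden sector, we give a necessary and sufficient condition for a retrofit by singlet fields to restore supersymmetry. The condition leads to a renormalizable model with no supersymmetric vacuum. With the usual estimate of the energy at strong coupling, we show that its ground state is calculable and preserves the standard model gauge group. A sum rule forces the gaugino masses to arise there at the leading order in $F$, with no hidden-sector loop factor, and they are as large as the sfermion masses.
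\end{abstract}
\maketitle

\section{Introduction}

A supersymmetric extension of the standard model needs a source of soft masses that does not violate flavor. Gauge mediation provides one \cite{Giu}. In its semi-direct version \cite{SVW,Iza}, the messengers $Q$ and $\bar Q$ feel the supersymmetry breaking sector only through a hidden gauge interaction, and that sector breaks supersymmetry without their help. The hidden gauge group can then be small, so that the standard model couplings remain perturbative up to the unification scale.

The drawback is gaugino screening \cite{AGLR}. If the holomorphic messenger mass is a constant, the gaugino masses vanish at the leading order in the supersymmetry breaking parameter $F$, whereas the sfermion masses do not. Ibe, Izawa and Nakai \cite{IIN1,IIN2} explained this as a cancellation between light and heavy composite states in $SU(N_c)$ theories with $N_f\le N_c+1$ flavors. They also showed, to first order in $\kappa$, that a term $\kappa(\tr Q\bar Q)^2$ upsets the cancellation. Supersymmetry breaking was represented by a spurion, and Ref.\,\cite{IIN2} closed with two problems. One is to treat $N_f>N_c+1$. The other is to find a dynamical model in which the retrofit does not restore supersymmetry.

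Later work showed that the second problem is serious. In renormalizable Wess--Zumino models, a leading-order gaugino mass requires a tachyon somewhere on the pseudomoduli space \cite{KS}. Shirai, Yamazaki and Yonekura argued heuristically that a similar difficulty affects direct and semi-direct models in general \cite{SYY}. The known ways around it each give something up. Chiral messengers avoid screening, but for a perturbative hidden sector the gauginos remain lighter than the sfermions by a loop factor, and the hidden dynamics was left unspecified \cite{ABFM}. The models of Refs.\,\cite{NTY,NO} have leading-order gaugino masses in the ground state. Their messengers carry no hidden charge, however, and the breaking reaches them through an extra $U(1)$ and several loops. The cascade model \cite{ISY} relies on a second strongly coupled sector, so that its soft masses can only be estimated.

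In this paper we address both problems. We first obtain the leading-order gaugino mass for every $N_f<3N_c$ and to all orders in an arbitrary deformation $f(Q\bar Q)$. We then take the 3-2 model \cite{ADS} as the hidden sector and determine which singlet retrofits restore supersymmetry. Every nonlinear polynomial in $\tr Q\bar Q$ does, but a square root does not, and the square root follows from a renormalizable superpotential with two singlets. To our knowledge, the result is the first calculable semi-direct model whose true ground state has gaugino masses as large as the sfermion masses. The singlet that gives mass to the messengers can carry a fraction of the vacuum energy arbitrarily close to $5/12$.

Three ingredients of the model come from earlier work. Randall, and Cs\'aki, Randall and Skiba, gave a singlet an $F$-term by coupling it to an extra hidden flavor, in particular in the 3-2 model \cite{Ran}. Their messengers were separate fields, and supersymmetry breaking was analyzed at vanishing messenger expectation values. Our two singlets form Witten's runaway model \cite{Wit}. Finally, a footnote of Ref.\,\cite{SYY} notes that the original direct mediation models \cite{ADS} escape the argument given there, because their superpotential is singular where the messengers become massless. We produce such a singularity without the large hidden groups of those models.

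The paper is arranged as follows. Section\,\ref{sec:threshold} derives the threshold correction, and section\,\ref{sec:restore} gives the condition for supersymmetry restoration. Section\,\ref{sec:ground} locates the ground state of the new model, and section\,\ref{sec:mass} computes its soft masses. We comment on extensions and limitations in the last section.

\section{Threshold correction for a general deformation}\label{sec:threshold}

We start from the setting of Ref.\,\cite{IIN2}. The hidden $SU(N_c)$ theory has dynamical scale $\L$ and $N_f=N_\psi+N_Q<3N_c$ flavors. The $N_Q$ flavors $Q,\bar Q$ are (anti-)fundamentals of a spectator group $SU(N_Q)$ with coupling $g$, and the flavors $\psi,\bar\psi$ are neutral under it. The superpotential is
\begin{equation}
W=S\,\psi\bar\psi+f(Q\bar Q)\ ,\qquad S=m+\theta^2F\ ,
\label{eq:Wgen}
\end{equation}
where $f$ is a holomorphic $SU(N_Q)$-invariant function of the meson matrix.

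Let $H$ be the correction to the holomorphic coupling $8\pi^2/g^2$, which is defined at a scale $M_*$. We drop additive constants in $H$. Chiral fields with total Dynkin index $T$ and holomorphic mass ${\cal M}$ contribute $-T\log({\cal M}/M_*)$, where $T=1/2$ for a fundamental. The gaugino mass at the leading order in $F$ is \cite{GR}
\begin{equation}
m_{\rm gaugino}=\frac{g^2}{16\pi^2}\,H\big|_{\theta^2}\ .
\label{eq:mg}
\end{equation}

\subsection{Model with constant masses}

We first recall why $f=\mu\tr Q\bar Q$ is screened \cite{IIN2,SYY}. Consider the axial rotations of $\psi$ and of $Q$, and the $R$ symmetry under which all quarks have charge one. The parameters $(S,\mu,\L^{3N_c-N_f})$ have charges $(-2,0,2N_\psi)$, $(0,-2,2N_Q)$ and $(0,0,2N_c)$ under these three symmetries. The three vectors are independent, so the parameters have no invariant combination. Only the second symmetry has a matter anomaly with $SU(N_Q)$, and matching it gives
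\begin{equation}
H=-N_c\log\frac{\mu}{M_*}\ .
\label{eq:Hconst}
\end{equation}
This holds for any $N_f$ and any ratios of the mass scales.

We also need the standard result that, for an invertible mass matrix $\Phi$ of the $Q$'s, the theory is gapped and has the exact superpotential \cite{IS}
\begin{equation}
W=N_c\Sigma\ ,\qquad \Sigma=\left(\L^{3N_c-N_f}S^{N_\psi}\det\Phi\right)^{1/N_c}\ .
\label{eq:Sigma}
\end{equation}
Here $\Sigma$ is the hidden gaugino condensate.

\subsection{Model with a general superpotential}

The general case can be reduced to the previous one. We introduce two $N_Q\times N_Q$ matrix fields $\Phi$ and $\Omega$, neutral under $SU(N_c)$, with
\begin{equation}
W=S\,\psi\bar\psi+\tr\Phi\,(Q\bar Q-\Omega)+f(\Omega)\ .
\end{equation}
The coefficient of their kinetic terms can be promoted to a real superfield, so it cannot enter the holomorphic function $H$. If this coefficient is small, $\Phi$ and $\Omega$ are heavy. Integrating them out returns Eq.\,(\ref{eq:Wgen}) and gives no threshold, because their mass matrix has a constant determinant. If the coefficient is large, they are light and weakly coupled. We may then integrate out the whole hidden gauge theory first, which leaves
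\begin{equation}
W_{\rm eff}=N_c\Sigma(\Phi)-\tr\Phi\,\Omega+f(\Omega)\ .
\end{equation}
We compute $H$ in this second limit.

In a vacuum that preserves $SU(N_Q)$ we have $\Omega=M\mathbf 1$. Define $\me(M)$ and $\rho(M)$ by
\begin{equation}
\me=\frac{1}{N_Q}\frac{d}{dM}f(M\mathbf 1)\ ,\qquad
f(M\mathbf 1+\delta\Omega)=f(M\mathbf 1)+\frac{\rho}{2}\tr\delta\Omega^2+\cdots\quad(\tr\delta\Omega=0)\ .
\end{equation}
We assume that $\me\neq0$ and that the vacuum is massive. The $F$-term conditions are $\Phi=\me\mathbf 1$ and $\me M=\Sigma$, that is,
\begin{equation}
M^{N_c}\me^{N_c-N_Q}=\L^{3N_c-N_f}S^{N_\psi}\ .
\label{eq:vac}
\end{equation}
The traceless fluctuations have the mass terms
\begin{equation}
W_{\rm eff}\supset-\frac{M}{2\me}\tr\delta\Phi^2-\tr\delta\Phi\,\delta\Omega+\frac{\rho}{2}\tr\delta\Omega^2\ .
\end{equation}
The determinant of this mass matrix is $-(1+\rho M/\me)$, and an adjoint has $T=N_Q$. Adding its threshold to Eq.\,(\ref{eq:Hconst}), we obtain
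\begin{equation}
H=-N_c\log\frac{\me}{M_*}-N_Q\log\left(1+\frac{\rho M}{\me}\right)\ .
\label{eq:H}
\end{equation}

To first order in $F$, Eq.\,(\ref{eq:vac}) holds as a relation between superfields (see appendix A of Ref.\,\cite{IIN2}). With $\eta=d\log\me/d\log M$, Eq.\,(\ref{eq:mg}) therefore gives
\begin{equation}
m_{\rm gaugino}=-\frac{g^2}{16\pi^2}\,\frac{N_\psi}{N_c+(N_c-N_Q)\eta}
\left[N_c\,\eta+N_Q\frac{d\log(1+\rho M/\me)}{d\log M}\right]\frac{F}{m}\ .
\label{eq:mgen}
\end{equation}
Thus a branch of vacua is screened for all $m$ if and only if $\me^{N_c-N_Q}(\me+\rho M)^{N_Q}$ is independent of $M$. For $f=\mu\tr Q\bar Q+\kappa(\tr Q\bar Q)^2$ we have $\rho=0$ and $\me=\mu+2\kappa N_QM$. The term of first order in $\kappa$ in Eq.\,(\ref{eq:mgen}) then reproduces the gaugino mass of Ref.\,\cite{IIN2}.

\subsection{Model with $N_f>N_c+1$}

We can now separate the light and heavy modes in the range left open in Ref.\,\cite{IIN2}. The macroscopic theory is the Seiberg dual \cite{IS}. It has gauge group $SU(N_d)$ with $N_d=N_f-N_c$, and its quarks couple to the meson matrix $\hat M$ with strength $1/\mu_0$, where $\mu_0$ is the matching scale.

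In our vacuum all the dual quarks are massive. Equation\,(\ref{eq:Hconst}), applied to the dual theory, shows that their threshold is one-loop exact. The remaining gauge interaction enters only through the superpotential $-N_d(\det\hat M/\L^{3N_c-N_f})^{1/N_d}$. Expanding this term together with $f$, we find the mass $S/M$ for the mesons $\bar\psi Q$ and $\psi\bar Q$, and the mass $\me/M+\rho$ for the adjoint part of $Q\bar Q$. The light modes therefore give
\begin{equation}
H_{\rm light}=-N_d\log\frac{M}{\mu_0M_*}-N_\psi\log\frac{SM_*}{M}-N_Q\log\frac{(\me+\rho M)M_*}{M}\ .
\end{equation}
Subtracting this from Eq.\,(\ref{eq:H}) and using Eq.\,(\ref{eq:vac}), we find
\begin{equation}
H_{\rm heavy}=-\log\frac{\L^{3N_c-N_f}\mu_0^{N_f-N_c}}{M_*^{2N_c}}\ .
\end{equation}
All dependence on $S$, $M$ and $f$ has cancelled. This is a check on Eq.\,(\ref{eq:H}), since the matching between the two descriptions should not depend on their deformation. The formula also reproduces the heavy-mode thresholds of Ref.\,\cite{IIN2} for $N_f=N_c$ and for $N_f=N_c+1$. In the latter case the baryon normalization used there corresponds to $\mu_0=\L^{2N_c-1}/M_*^{2N_c-2}$.

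\section{Supersymmetry restoration in retrofitted models}\label{sec:restore}

We now replace the spurion by the 3-2 model \cite{ADS}. Its fields $q$, $\bar u$, $\bar d$ and $L$ are listed in Table\,\ref{tab:matter}. The messengers are five additional flavors of the hidden $SU(3)$, and the standard model group is embedded in their $SU(5)$ flavor symmetry. The $SU(3)$ theory has seven flavors, so it is asymptotically free and its instanton factor is $\L^2$. As usual, we take the dynamical scale $\L_2$ of the hidden $SU(2)$ to be negligible. The standard model gauge fields are treated as spectators.

\begin{table}[t]
\caption{Matter content of the model in Eq.\,(\ref{eq:model}). The first two groups are the hidden gauge groups.}
\label{tab:matter}
\begin{center}
\begin{tabular}{c|cccc|cccc}
 & $q$ & $\bar u$ & $\bar d$ & $L$ & $Q$ & $\bar Q$ & $X$ & $P$\\ \hline
$SU(3)$ & $\mathbf 3$ & $\bar{\mathbf 3}$ & $\bar{\mathbf 3}$ & $\mathbf 1$ & $\mathbf 3$ & $\bar{\mathbf 3}$ & $\mathbf 1$ & $\mathbf 1$\\
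$SU(2)$ & $\mathbf 2$ & $\mathbf 1$ & $\mathbf 1$ & $\mathbf 2$ & $\mathbf 1$ & $\mathbf 1$ & $\mathbf 1$ & $\mathbf 1$\\
$SU(5)$ & $\mathbf 1$ & $\mathbf 1$ & $\mathbf 1$ & $\mathbf 1$ & $\mathbf 5$ & $\bar{\mathbf 5}$ & $\mathbf 1$ & $\mathbf 1$\\
$U(1)_R$ & $0$ & $-14$ & $2$ & $0$ & $2$ & $2$ & $-2$ & $2$
\end{tabular}
\end{center}
\end{table}

\subsection{Condition for a supersymmetric vacuum}

Consider the class of retrofits
\begin{equation}
W=h\,\bar dqL+kX\tr Q\bar Q+U(X,P_1,\dots,P_n)\ ,
\label{eq:class}
\end{equation}
where $X$ and the $P_j$ are singlets, $k\ne0$, and $U$ is a polynomial. For $X\neq0$ the messengers are massive, and $SU(3)$ instantons generate a superpotential equal to the gaugino condensate \cite{ADS,IS},
\begin{equation}
\Sigma=\frac{\L_L^7}{Y}\ ,\qquad \L_L^7=\L^2(kX)^5\ ,\qquad Y=\det(\bar q q)\ ,\quad \bar q=(\bar d,\bar u)\ .
\label{eq:ADS}
\end{equation}

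Suppose first that there is a supersymmetric vacuum. The field $\bar u$ does not appear in $W$, so its Konishi anomaly \cite{Kon} gives $\vev\Sigma=0$. The holomorphic relation $\Sigma Y=\L^2(kX)^5$ then excludes $\vev X\neq0$. The equations of motion of the $P_j$ now say that $\vev P$ is a critical point of $U(0,P)$.

Suppose conversely that $U(0,P)$ has a critical point $P_0$. Set $X=q=\bar u=\bar d=L=0$ and $P=P_0$. Give $Q$ and $\bar Q$ the same three diagonal entries $z_1,z_2,z_3$, chosen so that
\begin{equation}
k\,(z_1^2+z_2^2+z_3^2)=-\partial_XU(0,P_0)\ .
\end{equation}
All classical $F$- and $D$-terms vanish. The complex numbers $z_i$ can all be taken much larger than $\L$, in which case $SU(3)$ is completely broken at weak coupling. By the anomalous phase rotation of $\bar u$, a $j$-instanton superpotential must have degree $-j$ in $\bar u$. It must also be regular at the weakly coupled point $\bar u=0$, and so it vanishes. The configuration is therefore a supersymmetric vacuum.

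We conclude that, for $\L_2\to0$, {\it the theory (\ref{eq:class}) has a supersymmetric vacuum if and only if $U(0,P)$ has a critical point.}

A polynomial deformation $f(\tr Q\bar Q)$ corresponds to $U=f(P)-kXP$. Every polynomial of degree two or more has a critical point, so all such deformations restore supersymmetry, including the quartic term of Ref.\,\cite{IIN2}. If $X$ is the only singlet, there is no equation to solve and supersymmetry is again restored. A successful retrofit in this class needs at least two singlets.

\subsection{A retrofit with two singlets}

Two singlets are enough. We take
\begin{equation}
W=h\,\bar dqL+X\left(k\tr Q\bar Q-\frac{\lambda}{2}P^2\right)+\nu^2P\ ,
\label{eq:model}
\end{equation}
where all parameters, including $\L$, are made positive by field rotations. The $R$ symmetry in Table\,\ref{tab:matter} is free of hidden gauge anomalies, and Eq.\,(\ref{eq:model}) is the most general renormalizable superpotential allowed by the symmetries in the table. No term connects $(Q,\bar Q,X,P)$ to $(q,\bar u,\bar d,L)$, so the mediation is semi-direct.

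Here $U(0,P)=\nu^2P$ has no critical point. The absence of a supersymmetric vacuum can also be seen without neglecting $\L_2$. In such a vacuum, expectation values of chiral operators factorize. The Konishi anomalies of $\bar u$ and $Q$ and the two singlet equations of motion would give
\begin{equation}
\vev\Sigma=0\ ,\qquad k\vev X\vev{\tr Q\bar Q}=5\vev\Sigma\ ,\qquad
k\vev{\tr Q\bar Q}=\frac\lambda2\vev P^2\ ,\qquad \lambda\vev X\vev P=\nu^2\ .
\end{equation}
Together they imply $\nu^4=10\lambda\vev X\vev\Sigma=0$, a contradiction.

Eliminating both singlets gives $f=\nu^2(2k\tr Q\bar Q/\lambda)^{1/2}$, for which $\eta=-1/2$ and $\rho=0$. By Eq.\,(\ref{eq:mgen}), this deformation is not screened. It remains to show that the full theory has a ground state, that this state preserves $SU(5)$, and that the gaugino mass does not vanish in it.

\section{Ground state of the retrofitted model}\label{sec:ground}

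The 3-2 model is calculable for small $h$. We define
\begin{equation}
v^4=\frac{\nu^4}{2\lambda h}\ ,\qquad r=\frac{k^5\L^2}{hv^2}\ ,
\end{equation}
and take $h\to0$ with $\nu$, $r$ and the perturbative couplings $k,\lambda$ fixed. The value of $r>0$ is arbitrary. In this limit
\begin{equation}
\L\sim h^{1/4}\nu\ \ll\ \nu\ \ll\ v\sim h^{-1/4}\nu\ .
\end{equation}
We let $\L_2/\nu$ vanish as a higher power of $h$. Both hidden gauge couplings at the scale $v$ are then small, but much larger than $h$. Fields are normalized at the scale $v$ and restricted to values below the Landau poles of the Yukawa couplings. Running changes the estimates below only by logarithms.

A $D$-flat configuration with $Q=\bar Q=0$, $P=\nu^2/\lambda X$ and all other fields of order $v$ has an energy density
\begin{equation}
V=O(h^2v^4)=O(h\nu^4)\ .
\label{eq:trial}
\end{equation}
We may therefore discard any region in which the energy is parametrically larger.

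One dynamical assumption enters the argument. We assume that a strongly coupled gauge sector with no supersymmetric vacuum contributes an energy density of the order of the fourth power of its dynamical scale. The same assumption identifies the familiar minimum of the 3-2 model as its ground state.

\subsection{Region of small $X$}

Write the classical energy density as $\delta^2$. The $F$-terms of $P$, $X$ and the messengers give
\begin{equation}
|\nu^2-\lambda XP|\le\delta\ ,\qquad
\left|k\tr Q\bar Q-\frac\lambda2P^2\right|\le\delta\ ,\qquad
2k^2|X|^2|\tr Q\bar Q|\le k^2|X|^2\left(|Q|^2+|\bar Q|^2\right)\le\delta^2\ .
\label{eq:Fbounds}
\end{equation}
The last two inequalities imply $\lambda^2|XP|^2\le2\lambda|X|^2\delta+\lambda\delta^2/k$. Inserting this in the first, we obtain
\begin{equation}
\nu^2\le\delta+\left(2\lambda|X|^2\delta+\frac{\lambda}{k}\delta^2\right)^{1/2}\ .
\label{eq:barrier}
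\end{equation}
This holds for all field values, including arbitrarily large mesonic and baryonic expectation values of the messengers.

Fix a large number $C$. For $|X|\le C\nu$, Eq.\,(\ref{eq:barrier}) gives $V\ge c\,\nu^4$, where $c>0$ depends only on $C$, $k$ and $\lambda$. The hidden dynamical scale in this region is at most of order $(\L^2\nu^5)^{1/7}\sim h^{1/14}\nu$, too small to offset this energy. The region therefore lies far above Eq.\,(\ref{eq:trial}). In particular, the messengers cannot lower the energy by condensing near the point where they are massless.

\subsection{Region of large $X$ with strong hidden dynamics}

Now let $|X|>C\nu$, with an energy no larger than Eq.\,(\ref{eq:trial}). The messenger mass $k|X|$ is much larger than $|\L_L|$. Equation\,(\ref{eq:Fbounds}) restricts the messengers to $|Q|,|\bar Q|\le\sqrt V/(k|X|)$. Their supersymmetry breaking squared masses, which come from $F_X$ and the $D$-terms, are $O(\sqrt V)\ll k^2|X|^2$. They have no linear terms, and their quartic terms are non-negative. The energy is thus minimized at
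\begin{equation}
Q=\bar Q=0\ ,
\end{equation}
and $SU(5)$ is unbroken.

The field $P$ is also heavy, with mass $\lambda|X|$, and takes the value $\nu^2/\lambda X$. We are left with
\begin{equation}
W_{\rm eff}=W_1+\Sigma+w\ ,\qquad W_1=h\,\bar dqL\ ,\qquad \Sigma=hv^2r\,\frac{X^5}{Y}\ ,\qquad w=\frac{hv^4}{X}\ .
\label{eq:Weff}
\end{equation}
Eliminating $P$ multiplies the kinetic term of $X$ by $1+\nu^4/(\lambda^2|X|^4)$. This factor is close to one throughout the region and equals $1+O(h)$ for $|X|\sim v$, so we drop it.

Let $a\ge b$ be the singular values of the matrix $q$ along the $D$-flat directions. Strong coupling can occur in two ways. If $a\lesssim|\L_L|$, the whole $SU(3)$ is strong and $V\gtrsim|\L_L|^4$. If $a\gg|\L_L|$, there remains an $SU(2)$ subgroup with one flavor and scale $\L'=(|\L_L|^7/a^2)^{1/5}$, which is strong for $b\lesssim\L'$. Including the tree-level energy, we then have
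\begin{equation}
V\gtrsim\L'^4+h^2a^4\ge(\L'^4)^{5/7}(h^2a^4)^{2/7}=h^{4/7}|\L_L|^4\ .
\end{equation}
Since $|X|>C\nu$ implies $|\L_L|^4\gtrsim h^{2/7}\nu^4$, both cases give $V\gtrsim h^{6/7}\nu^4$. This is again parametrically larger than Eq.\,(\ref{eq:trial}).

\subsection{Weakly coupled region}

In the remaining region the hidden gauge group is broken at weak coupling, and the K\"ahler potential is canonical. The potential along the $D$-flat directions is derived in appendix\,\ref{app:V}:
\begin{equation}
V=V_h+|F_X|^2\ ,\qquad
V_h=h^2a^4+\frac{2|W_1-\Sigma|^2}{a^2}+\frac{2|\Sigma|^2}{b^2}\ ,\qquad
F_X^*=-\frac{5\Sigma-w}{X}\ .
\label{eq:V}
\end{equation}
Let us measure fields in units of $v$, superpotentials in units of $hv^3$, and $V$ in units of $h^2v^4$. Then $|\Sigma|=r|X|^5/(a^2b^2)$ and $|w|=1/|X|$, so that $r$ is the only parameter. The condition $V\le E$ implies, in turn,
\begin{gather}
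b\le a\le E^{1/4}\ ,\qquad |\Sigma|\le b\sqrt{E/2}\le E^{3/4}\ ,\qquad
r|X|^5=|\Sigma|a^2b^2\le Eb^3\le E^{7/4}\ ,\nonumber\\
\frac{1}{|X|}\le5E^{3/4}+|X|E^{1/2}\ .
\label{eq:compact}
\end{gather}
The first line bounds $a$, $b$ and $|X|$ from above. The second line then bounds $|X|$ from below, and $r|X|^5\le Eb^3$ bounds $b$ from below.

The set $V\le E$ is therefore compact and stays away from $X=0$ and $Y=0$. The potential attains its minimum there, and the minimum is positive because $V\ge a^4$. Restoring units, we have found that the theory has a ground state with
\begin{equation}
a,\ b,\ |X|\sim v\ ,\qquad V\sim h^2v^4\ ,\qquad Q=\bar Q=0\ ,
\end{equation}
and that no runaway direction leads to lower energy. The pole in $w$ pushes $X$ outward, while the energy of the 3-2 sector grows with $X$ and holds it back.

\section{Gaugino mass in the ground state}\label{sec:mass}

\subsection{Sum rule for $F_X$}

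We can determine the size of $F_X$ without solving for the minimum. Let $\phi_i$ denote the fields $q,\bar u,\bar d,L$, and define
\begin{equation}
\L_G=\frac{F_X}{X}\ ,\qquad A=\sum_i\left(\partial_iW_{\rm eff}\right)^*\partial_i\Sigma\ .
\end{equation}
Since $V_h=\sum_i|\partial_iW_{\rm eff}|^2$, we also have $\sum_i(\partial_iW_{\rm eff})^*\partial_iW_1=V_h-A$.

A common complex rescaling of the $\phi_i$ preserves $D$-flatness, and so does a rescaling of $X$. The potential must be stationary under both. The quantities $\partial_iW_1$, $\partial_i\Sigma$ and $\partial_X\Sigma=5\Sigma/X$ have degrees $2$, $-5$ and $-4$ in the $\phi_i$. Using also $X^2\partial_X^2W_{\rm eff}=20\Sigma+2w$, we find
\begin{align}
0&=\sum_i\phi_i\partial_iV=2V_h-7A+20\,\Sigma\L_G\ ,\label{eq:vir1}\\
0&=X\partial_XV=5A-(20\,\Sigma+2w)\L_G\ .
\end{align}
Eliminating $A$ gives
\begin{equation}
10\,V_h=(40\,\Sigma+14\,w)\,\L_G\ .
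\label{eq:sum1}
\end{equation}
Because $V_h>0$, {\it $F_X$ is nonzero at every stationary point.} Substituting $w=5\Sigma+XF_X^*$ from Eq.\,(\ref{eq:V}), we arrive at the sum rule
\begin{equation}
V=11\,\Sigma\,\frac{F_X}{X}+\frac{12}{5}\,|F_X|^2\ .
\label{eq:sum2}
\end{equation}

The sum rule gives a lower bound on $\L_G$. Set $z=|\L_G|/\sqrt V$, $\alpha=11b/\sqrt2$ and $\beta=\sqrt{12/5}\,|X|$. Since $|\Sigma|\le b\sqrt{V/2}$, Eq.\,(\ref{eq:sum2}) implies $1\le\alpha z+\beta^2z^2$, which requires $z\ge1/(\alpha+\beta)$. Hence
\begin{equation}
\left|\frac{F_X}{X}\right|\ \ge\ \frac{\sqrt V}{7.8\,b+1.6\,|X|}\ .
\label{eq:lower}
\end{equation}
No loop factor or gauge coupling appears in this bound.

There are matching upper bounds. The rotation $X\to e^{i\gamma}X$, $\bar u\to e^{5i\gamma}\bar u$ leaves $W_1$ and $\Sigma$ fixed and changes the phase of $w$. In the ground state we must therefore have $w/\Sigma>0$, and Eq.\,(\ref{eq:sum1}) gives $\Sigma\L_G>0$. Both terms in Eq.\,(\ref{eq:sum2}) are thus positive. Moreover, Eq.\,(\ref{eq:vir1}) gives $7A\ge2V_h$, while the Schwarz inequality and Eq.\,(\ref{eq:dSigma}) give $|A|\le2\sqrt{V_h}\,|\Sigma|/b$. It follows that $|\Sigma|\ge b\sqrt{V_h}/7$. As Eq.\,(\ref{eq:sum2}) also implies $V_h\ge11|\Sigma\L_G|$, we obtain
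\begin{equation}
\frac{|F_X|}{\sqrt V}\ \le\ \min\left(\sqrt{\frac{5}{12}}\ ,\ \frac{7}{11}\frac{|X|}{b}\right)\ .
\label{eq:upper}
\end{equation}

Appendix\,\ref{app:r} shows that $|X|/b$ is small for $r\gg1$ and large for $r\ll1$. For $r\gg1$, Eq.\,(\ref{eq:upper}) shows that the goldstino lies almost entirely in the 3-2 sector, while $\L_G$ remains of order $\sqrt V/b$. For $r\ll1$, the first term in Eq.\,(\ref{eq:sum2}) is $O(Vb/|X|)$, and
\begin{equation}
|F_X|^2\ \to\ \frac{5}{12}\,V\ .
\end{equation}

\subsection{Soft masses}

The messengers form three copies of $\mathbf 5+\bar{\mathbf 5}$ with holomorphic mass $kX$, so that $H=-3\log(kX/M_*)$.\footnote{There is no correction that depends on the hidden moduli. The $R$ symmetry under which $Q$ and $\bar Q$ have charge one and all other fields are neutral has no matter anomaly with $SU(5)$. It assigns charge two to $h$, $\nu^4/\lambda$ and $\L^2$, so no positive power of these parameters can enter $H$.} The expansion parameter $|kF_X|/|kX|^2$ is of order $h/k$, and the leading order in $F$ dominates. Up to a common phase, the gaugino masses are
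\begin{equation}
M_a=3\,\frac{g_a^2}{16\pi^2}\,\L_G\ ,\qquad \L_G=\frac{5V_h}{20\,\Sigma+7w}\sim hv\ ,
\end{equation}
where $g_a$ are the standard model gauge couplings.

The sfermions receive the usual contribution from $F_X$ \cite{Giu}. They are also sensitive to non-holomorphic messenger masses, which enter at the leading order only through their supertrace \cite{PT}. At tree level these masses come from the hidden $D$-terms, as in Ref.\,\cite{SVW}. They are of order $h^2v^2$, but they are proportional to $SU(3)$ generators and so have no trace. A supertrace first arises from hidden gauge and Yukawa loops, and is smaller than $|\L_G|^2$ by a loop factor. To leading order in these couplings, the sfermion masses at the messenger scale are
\begin{equation}
m_{\tilde f}^2=6\sum_aC_a\left(\frac{g_a^2}{16\pi^2}\right)^2|\L_G|^2=\frac23\sum_aC_a|M_a|^2\ ,
\label{eq:sf}
\end{equation}
where $C_a$ are the quadratic Casimir invariants of the sfermion. The squared masses are positive, and their ratio to the squared gaugino masses does not depend on $r$ or on any other parameter of the model. Three messenger pairs are also few enough for perturbative unification \cite{Giu}.

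\section{Discussions}

We derived the holomorphic threshold of semi-direct gauge mediation for a general messenger superpotential, including the range $N_f>N_c+1$. For the 3-2 model we found which singlet retrofits restore supersymmetry. The model (\ref{eq:model}) does not, and its ground state gives the soft spectrum of minimal gauge mediation with three messenger pairs. This does not conflict with the theorem of Ref.\,\cite{KS}, since the effective theory (\ref{eq:Weff}) is not a polynomial Wess--Zumino model and the ground state does not lie on a pseudomoduli space. The messenger condensation considered in Ref.\,\cite{SYY} is prevented by Eq.\,(\ref{eq:barrier}).

The ground state breaks the $R$ symmetry spontaneously, and the resulting axion acquires a mass in supergravity \cite{BPR}. The symmetry can also be broken explicitly by adding $\xi X$ to the superpotential, with $\xi=O(hv^2)$. The messenger sector by itself then has supersymmetric vacua with massive messengers, at $X^2=\nu^4/2\lambda\xi$. The function $U(0,P)$ is unchanged, so the full theory still breaks supersymmetry. The term $2\lambda|X|^2\delta$ in Eq.\,(\ref{eq:barrier}) becomes $2\lambda|X|^2(\delta+|\xi|)$, and the factor $E^{1/2}$ in the last inequality of Eq.\,(\ref{eq:compact}) becomes $E^{1/2}+|\xi|/hv^2$. Equation\,(\ref{eq:sum1}) is not modified. A ground state with unbroken $SU(5)$ and $F_X\neq0$ therefore persists.

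Our results rest on different inputs. The threshold formula and the absence of a supersymmetric vacuum follow from holomorphy and anomalies. The existence of the minimum and the sum rule are weak-coupling results. The claim that no strongly coupled state lies lower uses the assumption stated in section\,\ref{sec:ground}.

Some work remains before the model can be compared with data. The hidden gauge couplings decrease only logarithmically with $h$, so the loop corrections to Eq.\,(\ref{eq:sf}), which we have not computed, may be important at realistic parameter values. The gravitino mass is of order $|\L_G|^2/(hM_{\rm Pl})$ for $r\sim1$, so the calculable regime does not reach the very light gravitino sought in Ref.\,\cite{ISY}. Finally, the scale $\nu$ is put in by hand, like the messenger mass of other semi-direct models.

\appendix

\section{Potential along the $D$-flat directions}\label{app:V}

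We regard $q$ as a $3\times2$ matrix, $\bar q$ as a $2\times3$ matrix with rows $\bar d$ and $\bar u$, and $L$ as a column vector. The $D$-term conditions are $qq^\dagger-\bar q^\dagger\bar q\propto\mathbf 1_3$ and $q^\dagger q-LL^\dagger\propto\mathbf 1_2$. The first constant of proportionality vanishes, because both matrices on the left have rank at most two. Up to gauge transformations, and omitting the third color components, which vanish, the solution is \cite{ADS}
\begin{equation}
q=\begin{pmatrix}a&0\\0&b\end{pmatrix}\ ,\qquad
\bar q={\cal U}\begin{pmatrix}a&0\\0&b\end{pmatrix}\ ,\qquad
L=\begin{pmatrix}\ell e^{i\varphi}\\0\end{pmatrix}\ ,\qquad \ell^2=a^2-b^2\ ,
\end{equation}
with ${\cal U}\in U(2)$. Thus $|Y|=a^2b^2$ and $W_1=h\,{\cal U}_{11}a^2\ell e^{i\varphi}$.

Let $t=|{\cal U}_{11}|^2$. The derivatives of $W_1$ with respect to $\bar d$, $L$ and $q$ give
\begin{align}
\sum_i|\partial_iW_1|^2&=h^2\left[a^2\ell^2+\left(ta^4+(1-t)b^4\right)+\left(ta^2+(1-t)b^2\right)\ell^2\right]\nonumber\\
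&=h^2\left(a^4+2ta^2\ell^2\right)=h^2a^4+\frac{2|W_1|^2}{a^2}\ .
\label{eq:dW1}
\end{align}
For the instanton term we have $\partial\Sigma/\partial q=-\Sigma\,{\rm diag}(1/a,1/b)$ and $\partial\Sigma/\partial\bar q=-\Sigma\,{\rm diag}(1/a,1/b)\,{\cal U}^\dagger$. Hence
\begin{equation}
\sum_i|\partial_i\Sigma|^2=2|\Sigma|^2\left(\frac1{a^2}+\frac1{b^2}\right)\ ,\qquad
\sum_i(\partial_i\Sigma)^*\partial_iW_1=-\frac{2\,\Sigma^*W_1}{a^2}\ ,
\label{eq:dSigma}
\end{equation}
where $q$ and $\bar d$ contribute equally to the second sum. Combining Eqs.\,(\ref{eq:dW1}) and (\ref{eq:dSigma}) gives $V_h$ in Eq.\,(\ref{eq:V}).

\section{Limits of small and large $r$}\label{app:r}

We use the units of Eq.\,(\ref{eq:compact}) and take the limits in $r$ after $h\to0$. Primed quantities are evaluated on the primed fields with $r=1$.

For $r\le1$, set $\phi_i=r^{1/12}\phi_i'$ and $X=r^{-1/12}X'$. Then
\begin{equation}
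V=r^{1/3}\left[V_h'+\frac{|5r^{1/6}\Sigma'-w'|^2}{|X'|^2}\right]\ .
\end{equation}
For $r\ge1$, set $\phi_i=r^{1/22}\phi_i'$ and $X=r^{-3/22}X'$. Then
\begin{equation}
V=r^{2/11}\left[V_h'+r^{4/11}\frac{|5\Sigma'-w'|^2}{|X'|^2}\right]\ .
\end{equation}
In each case, a fixed configuration with $5\Sigma'=w'$ bounds the minimum of the bracket by a constant $E$ that is independent of $r$. The inequalities (\ref{eq:compact}) then hold for the primed fields with $r=1$. Thus $a'$, $b'$ and $|X'|$ are bounded above and below uniformly in $r$, and
\begin{equation}
\frac{|X|}{b}\sim r^{-1/6}\quad(r\ll1)\ ,\qquad\frac{|X|}{b}\sim r^{-2/11}\quad(r\gg1)\ .
\end{equation}
For small $r$ the vacuum energy scales as $r^{1/3}\propto\L^{2/3}$. It vanishes with the instanton factor, which confirms that the breaking is dynamical.

\end{document}
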